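# An exact model-independent formula for interference effects in pair production of new heavy quarks of arbitrary width

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive an exact leading-order expression for the interference between any number of new heavy quarks in QCD pair production and decay. It holds for arbitrary widths, mass splittings, chiralities and width mixing, includes the off-shell topologies, and applies to any bin of any distribution. Every interference term equals the cross section of a single quark, continued to a complex mass and a complex width. We turn this identity into an explicit linear combination of ordinary single-quark cross sections, with weights that depend only on the positions of the poles and an error that decreases exponentially with the number of samples. We also show that inputs of accuracy $\delta$ determine the interference to accuracy $\delta^\theta$, up to logarithms, and we find the best possible exponent $\theta$.

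## I. Introduction

Models with vector-like quarks usually contain several states of the same charge, while searches are normally interpreted in terms of one. When the states overlap, their pair-production amplitudes interfere. Reinterpreting a search then requires the interference term after the experimental selection.

Barducci et al. [1] proposed a simple ansatz for this term, built from the couplings and the scalar parts of the propagators of two quarks. They found numerically that it works for $\Gamma/M\lesssim0.1$ and deteriorates for larger widths. It also requires the off-diagonal self-energies to be negligible, although these can be important for nearby resonances [2,3].

Later work has treated these limitations separately. Banerjee, Buarque Franzosi and Ferretti [4] included the full width matrix of several top partners, within the narrow-width approximation (NWA). Generalised NWAs and pole expansions for mixed states were developed in Refs. [5,6]. For a single heavy quark, large widths were studied in Ref. [7] and are described by reduced cross sections tabulated in mass and width [8,9]. To our knowledge, no formula gives the interference in pair production beyond the NWA without a dedicated multi-quark calculation.

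We show that the single-quark tables already contain the answer, with no assumption on the size of the widths or of the mixing. The underlying principle, that an analytic Hermitian kernel is fixed by its diagonal, is familiar from Berezin's theory of symbols [10]. To make it quantitative we use classical rational interpolation [11,12]. Fractional-power error laws are known to be typical of analytic continuation [13,14]. What is new here is the identity for cross sections, error bounds that are uniform in cuts and parton densities, and the optimal exponent for this problem.

Section II derives the formula and states its assumptions. Section III applies it to rates and distributions and establishes the error bounds. We conclude in Section IV.

## II. Analytical determination of the interference effects

### A. Exact "master formula"

We consider $N$ heavy quarks of equal charge and a process such as $pp\to W^+bZ\bar t$ at lowest order. The signal consists of all diagrams with a heavy propagator, whether resonant or not. Each diagram contains one heavy line, which starts and ends at a heavy–light vertex and otherwise couples only to gluons.

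Widths are included through complex masses [15]. The quadratic Lagrangian is $\bar Q(iD\!\!\!\!/-\mathbb M)Q$, where $\mathbb M$ is a complex $N\times N$ matrix. The eigenvalues of $\mathbb Z=\mathbb M^2$ are the poles

$$z_i=m_i^2-i\gamma_i,\qquad \gamma_i=m_i\Gamma_i>0 .$$

Let $p$ label the ordered pairs of heavy–light vertices, each of definite chirality, and let $h_p,g_p$ be their coupling vectors.

Gluon vertices are proportional to the identity in species space, and each heavy propagator is $i(q\!\!\!/+\mathbb M)(q^2-\mathbb Z)^{-1}$. The heavy line is therefore a function of the single matrix $\mathbb M$. The chiralities at its ends select either even ($e_p=0$) or odd ($e_p=1$) powers of $\mathbb M$. For diagonalisable $\mathbb Z$, with spectral projectors $\Pi_i$, the amplitude is

$$\mathcal A=\sum_p h_p^T\,\mathbb M^{e_p}A_p(\mathbb Z)\,g_p=\sum_{p,i}c_{pi}\,A_p(z_i),\qquad c_{pi}=h_p^T\,\mathbb M^{e_p}\Pi_i\,g_p. \tag{1}$$

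Here $A_p(z)$ is the amplitude for one quark of squared mass $z$, with the couplings and the factor $z^{e_p/2}$ removed.

A line with $k\ge1$ propagators has a numerator of degree at most $\lfloor k/2\rfloor\le k-1$ in $z$. At each phase-space point we thus have

$$A_p(z)=\frac{a_p(z)}{\prod_{k=1}^d(s_k-z)},\qquad \deg a_p\le d-1, \tag{2}$$

where the $s_k$ are the real virtualities of the heavy propagators. For $pp\to W^+bZ\bar t$ one can take $d=4$. In gluon fusion these are the two pair invariant masses squared and the $t$- and $u$-channel invariants.

Let $d\nu\ge0$ denote the phase-space measure multiplied by the parton densities, the flux and the efficiency of the chosen bin, with sums over spins and colours understood. The cuts and QCD scales must not depend on $z$. For $z,z'$ in the lower half-plane, define

$$K_{pp'}(z,z')=\int d\nu\;A_p(z)\,\overline{A_{p'}(z')} . \tag{3}$$

Its diagonal is the reduced cross section of a single quark,

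$$\hat\sigma_{pp'}(x,y)=K_{pp'}(x-iy,\,x-iy),\qquad x=m^2,\quad y=m\Gamma .$$

We assume only that each $\hat\sigma_{pp}$ is finite at $d$ distinct poles $\xi_1,\dots,\xi_d$. Lagrange interpolation of $a_p$, with basis polynomials $\ell_l$, gives

$$A_p(z)=\sum_{l=1}^d \ell_l(z)\,A_p(\xi_l)\prod_{k=1}^d\frac{s_k-\xi_l}{s_k-z},\qquad \left|\frac{s_k-\xi_l}{s_k-z}\right|\le1+\frac{|z-\xi_l|}{|{\rm Im}\,z|}. \tag{4}$$

Hence $A_p(z)$ is dominated, locally uniformly in $z$, by a square-integrable function. It follows that $K_{pp'}$ is finite everywhere and holomorphic in $z$ and $\bar z'$.

Now change variables to

$$x=\frac{z+\bar z'}{2},\qquad y=\frac i2\,(z-\bar z') . \tag{5}$$

The kernel becomes a holomorphic function on the convex domain ${\rm Re}\,y>|{\rm Im}\,x|$ in $\mathbb C^2$. The real points of this domain are exactly those with $z=z'$, where the function equals $\hat\sigma_{pp'}$. A holomorphic function on a connected domain is fixed by its values on any open set of real points. The kernel is therefore *the* analytic continuation of the single-quark table.

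Squaring Eq. (1) gives the master formula

$$\boxed{\;\sigma=\sum_{p,p'}\sum_{i,j=1}^N c_{pi}\,\bar c_{p'j}\;\hat\sigma_{pp'}(x_{ij},y_{ij})\;} \tag{6}$$

with

$$x_{ij}=\frac{m_i^2+m_j^2}{2}-\frac i2(\gamma_i-\gamma_j),\qquad y_{ij}=\frac{\gamma_i+\gamma_j}{2}+\frac i2(m_i^2-m_j^2). \tag{7}$$

A mass splitting acts as an imaginary width, and a width splitting acts as an imaginary mass. No expansion in $\Gamma/M$ has been made.

### B. Region of validity

Mixing through constant self-energy matrices is included in full. The most general such Lagrangian is

$$\bar Q_LZ_L\,iD\!\!\!\!/\,Q_L+\bar Q_RZ_R\,iD\!\!\!\!/\,Q_R-\bar Q_LM_1Q_R-\bar Q_RM_2Q_L ,$$

with complex matrices that we take to be invertible. First absorb $Z_{L,R}$ into the barred fields, which redefines $M_{1,2}$. Then choose $\mathbb M$ with $\mathbb M^2=M_1M_2$ and substitute $Q_R\to XQ_R$, $\bar Q_R\to\bar Q_RX^{-1}$, where $X=M_1^{-1}\mathbb M$. Both mass matrices become $\mathbb M$. These steps change $h_p$ and $g_p$, but we assumed no relation between them.

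If $\mathbb Z$ has Jordan blocks, $A_p(\mathbb Z)$ contains derivatives of $A_p$ at the poles. Equation (6) then contains the corresponding $z$ and $\bar z'$ derivatives of the same kernel.

The single-quark rate is a Hermitian form in the $h$'s and, separately, in the $g$'s. Finitely many runs, with $h$ and $g$ set independently, therefore isolate every entry $\hat\sigma_{pp'}$. Interference with the Standard Model background is linear in Eq. (1) and is simply added pole by pole.

Extra tree-level partons only increase $d$. We do not treat virtual corrections, cascade decays between heavy quarks, or further momentum dependence of the self-energies. The word "exact" refers throughout to the leading-order complex-mass calculation.

## III. Results

We now keep one coupling structure and drop the index $p$. The estimates of Sections III C and III D extend to every entry $K_{pp'}$ by applying them to the four amplitudes $A_p+i^kA_{p'}$, $k=0,\dots,3$. It is convenient to remove the NWA scaling by defining

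$$\Phi(x,y)=y^2\hat\sigma(x,y),\qquad \Phi_{ij}=\Phi(x_{ij},y_{ij}).$$

### A. Total cross section

For two quarks, the ratio of the interference to the two diagonal terms is exactly

$$F_{12}=\frac{2\,{\rm Re}\left[c_1\bar c_2\,\Phi_{12}/y_{12}^2\right]}{|c_1|^2\Phi_{11}/\gamma_1^2+|c_2|^2\Phi_{22}/\gamma_2^2}. \tag{8}$$

In the narrow-width limit the amplitude and the measure reduce, up to normalisation, to

$$A(z)=\frac1{(s_1-z)(s_2-z)},\qquad d\nu=\epsilon(s_1,s_2)\,\frac{ds_1ds_2}{\pi^2}\quad\text{on }\mathbb R^2, \tag{9}$$

where $\epsilon$ is the efficiency. For real $x$ and $y$, $\Phi$ is then the average of $\epsilon$ over two independent Cauchy variables with centre $x$ and half-width $y$.

If $\epsilon=1$, then $\Phi=1$. In that case Eq. (8) becomes the ansatz $\kappa_{12}$ of Ref. [1], which for real couplings reads

$$\kappa_{12}=\frac{8c_1c_2\gamma_1^2\gamma_2^2}{c_1^2\gamma_2^2+c_2^2\gamma_1^2}\;\frac{(\gamma_1+\gamma_2)^2-(m_1^2-m_2^2)^2}{\left[(\gamma_1+\gamma_2)^2+(m_1^2-m_2^2)^2\right]^2}.$$

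The corrections to it are set by the variation of the real table $\Phi$. Put $L=\ln\Phi$, $\Delta x=m_1^2-m_2^2$, $\Delta y=\gamma_1-\gamma_2$ and $\nabla^2=\partial_x^2+\partial_y^2$. Taylor expansion about the arithmetic mean of the poles gives

$$\ln\frac{\Phi_{12}}{\sqrt{\Phi_{11}\Phi_{22}}}=\frac i2\left(\Delta x\,\partial_yL-\Delta y\,\partial_xL\right)-\frac{|z_1-z_2|^2}{8}\,\nabla^2L+O(|z_1-z_2|^3). \tag{10}$$

The first correction to the normalised overlap is thus a pure phase.

As an application with maximal mixing, consider quarks whose couplings are all proportional to one vector $v$. This is the case for copies of one representation coupled to a single light multiplet. We take

$$\mathbb Z=\mathbb Z_0-ivv^\dagger,\qquad c_i=\lambda\rho_i,\qquad \rho_i=v^\dagger\Pi_iv,$$

with $\mathbb Z_0$ Hermitian and simple poles. For $N=1$ the rate is $|\lambda|^2\Phi$. The matrix determinant lemma gives

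$$S(s)\equiv1-2i\sum_j\frac{\rho_j}{s-z_j}=\prod_j\frac{s-\bar z_j}{s-z_j},\qquad\text{so}\qquad\frac1{S(s)}=1+2i\sum_j\frac{\bar\rho_j}{s-\bar z_j}.$$

The first expression shows that $(1/S)'(z_i)=1/(-2i\rho_i)$. Comparing this with the derivative of the second, we find that the Hermitian matrix $W_{ij}=\rho_i\bar\rho_j/y_{ij}^2$ satisfies $\sum_jW_{ij}=1$.

Any term of $\Phi$ that depends on $z$ alone or on $\bar z'$ alone therefore drops out of $\sum_{ij}(W_{ij}-\delta_{ij})\Phi_{ij}$. Since $\partial_z\partial_{\bar z'}=\nabla^2/4$, Eq. (6) becomes

$$\frac{\sigma}{|\lambda|^2}=\sum_i\Phi_{ii}+\frac14\sum_{i,j}(W_{ij}-\delta_{ij})\int_{z_0}^{z_i}\!dz\int_{\bar z_0}^{\bar z_j}\!d\bar z'\;\nabla^2\Phi \tag{11}$$

for any $z_0$ in the lower half-plane.

If $\nabla^2\Phi$ is constant over the region of the poles, we can use $z_i\bar z_j=\frac12(z_i^2+\bar z_j^2)+2y_{ij}^2$ and $\sum_i\rho_i=v^\dagger v=\sum_i\gamma_i$ to obtain

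$$\frac{\sigma}{|\lambda|^2}=\sum_i\Phi_{ii}+\nabla^2\Phi\sum_{i<j}\gamma_i\gamma_j . \tag{12}$$

The leading term is the incoherent sum expected from unitarity. Equation (11) shows in addition that the slope of the table causes no departure from it. When $\Phi$ varies on the scale $M^2$, the departure begins only at order $\Gamma^2/M^2$. Neglecting the mixing would instead give $\kappa_{12}\to1$ for two nearly degenerate quarks with equal couplings.

### B. Differential distributions

The efficiency in $d\nu$ is arbitrary, so Eqs. (6) and (8) hold bin by bin. They also settle when a bin can be obtained by the rescaling with $1+\kappa_{12}$ proposed in Ref. [1].

Set Eq. (8) equal to its value for constant $\Phi$ and clear the denominators. Comparing the terms of order $|c_1|^3|c_2|$ and $|c_1||c_2|^3$, for every relative phase, shows that the rescaling is exact for all couplings if and only if

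$$\Phi_{11}=\Phi_{22}=\Phi_{12}$$

in that bin.

This condition can fail even as $\Gamma/M\to0$. Impose $|s_1-s_2|<\Delta$ in Eq. (9). The difference $s_1-s_2$ is a Cauchy variable of half-width $2y$, so

$$\Phi=\frac2\pi\arctan\frac{\Delta}{2y}.$$

For equal couplings, equal $\gamma$ and $\tan\alpha=|m_1^2-m_2^2|/2\gamma$, Eq. (8) gives

$$F_{12}=\cos^2\!\alpha\,\cos2\alpha\quad(\Delta\to\infty),\qquad F_{12}=\cos^3\!\alpha\,\cos3\alpha\quad(\Delta\to0). \tag{13}$$

When the mass splitting equals the width, the inclusive interference vanishes, while the interference in the narrow bin is $-25\%$.

### C. Interference from finitely many single-quark samples

We now carry out the continuation explicitly. For two distinct poles define $\alpha\in(0,\pi/2)$ and $r\in(0,1)$ by

$$\tan\alpha=\frac{|z_1-z_2|}{2\sqrt{\gamma_1\gamma_2}},\qquad r=\tan\frac\alpha2 .$$

Equivalently, $\sin\alpha=|z_1-z_2|/|z_1-\bar z_2|$. The relation

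$$\frac{z-z_1}{z-\bar z_1}=\frac{i}{\sin\alpha}\,\frac{z_2-z_1}{z_2-\bar z_1}\;\frac{\zeta-ir}{1+ir\zeta} \tag{14}$$

defines a Möbius map $z(\zeta)$ from the unit disc onto the lower half-plane, with $z(ir)=z_1$ and $z(-ir)=z_2$.

We call the image of the real diameter the *bisector* of the two poles. For $\gamma_1=\gamma_2$ it is a scan in width at fixed $m^2=(m_1^2+m_2^2)/2$.

Let $f(\zeta)$ be $\Phi$ evaluated at $z=z(\zeta)$, $z'=z(\bar\zeta)$. This function is holomorphic in the disc and satisfies $f(ir)=\Phi_{12}$. For real $\zeta$ we have $z=z'$, so $f(\zeta)$ is an ordinary single-quark value on the bisector.

Choose distinct real nodes $\zeta_1,\dots,\zeta_n$ in $(-1,1)$ and set

$$B(\zeta)=\prod_{k=1}^n\frac{\zeta-\zeta_k}{1-\zeta_k\zeta},\qquad w_k=\frac{B(ir)}{B'(\zeta_k)\,(ir-\zeta_k)} .$$

For a contour in the disc that encloses the nodes and $ir$, the residue theorem gives

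$$\Phi_{12}=\sum_{k=1}^n w_k\,f(\zeta_k)+E,\qquad E=\frac{B(ir)}{2\pi i}\oint\frac{f(\zeta)\,d\zeta}{B(\zeta)(\zeta-ir)} . \tag{15}$$

The weights do not depend on the process, the collider or the cuts.

For $f=1$, expanding the contour to infinity gives $E=B(ir)B(0)$. If $\zeta=0$ is a node, the weights therefore sum to one and the rule is exact for constant $\Phi$. For example, the nodes $0,\pm a$ have weights

$$w_0=\frac{r^2+a^2}{a^2(1+a^2r^2)},\qquad w_\pm=\frac{(1-a^4)(-r^2\pm iar)}{2a^2(1+a^2r^2)} .$$

We bound $E$ in two ways. For both, write $z(\zeta)$ as a linear function divided by $1-\chi_0\zeta$, where $|\chi_0|=1$. The variable $y$ of Eq. (5) is then

$$y=y_0\,\frac{1-\zeta^2}{(1-\chi_0\zeta)(1-\bar\chi_0\zeta)},\qquad\text{while}\qquad -{\rm Im}\,z(\zeta)=y_0\,\frac{1-|\zeta|^2}{|1-\chi_0\zeta|^2}, \tag{16}$$

with $y_0=-{\rm Im}\,z(0)$.

The first bound can be read off a table. Let $\Phi_R$ be the largest single-quark value of $\Phi$ on the circle $z(|\zeta|=R)$, where $\max(r,|\zeta_k|)<R<1$. The Cauchy–Schwarz inequality in Eq. (3), together with Eq. (16), gives $|f|\le\Phi_R\,|1-\zeta^2|^2/(1-R^2)^2$ on $|\zeta|=R$. Hence

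$$|E|\le|B(ir)|\,\frac{R}{R-r}\left(\frac{1+R^2}{1-R^2}\right)^{2}\Phi_R\,\prod_{k=1}^n\frac{1-R|\zeta_k|}{R-|\zeta_k|}. \tag{17}$$

The second bound needs nothing off the bisector. Each $s_k$ is real, so

$$s_k-z(\zeta)\propto\frac{1-\chi_k\zeta}{1-\chi_0\zeta},\qquad|\chi_k|=1 .$$

By Eq. (2), $A(z(\zeta))$ equals $(1-\chi_0\zeta)/\prod_{k=1}^d(1-\chi_k\zeta)$ times a polynomial of degree at most $d-1$. Using Eq. (16), we obtain

$$f(\zeta)=\int d\nu\;\frac{(1-\zeta^2)^2\,P(\zeta)}{\prod_{k=0}^d(1-2b_k\zeta+\zeta^2)},\qquad b_k={\rm Re}\,\chi_k , \tag{18}$$

where $\deg P\le2d-2$ and $P\ge0$ for real $\zeta$.

Fix $2d-1$ distinct points $\eta_l\in(-1,1)$ and express $P$ through its values there by Lagrange interpolation. At these points the integrand is non-negative and its denominator is at most $4^{d+1}$. Taking absolute values and integrating gives

$$|f(\zeta)|\le\frac{C_\eta}{\mu(\zeta)^{d+1}}\,\max_lf(\eta_l),\qquad \mu(\zeta)=\min_{|b|\le1}|1-2b\zeta+\zeta^2|, \tag{19}$$

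with

$$C_\eta=4^{d+2}\sum_l\frac1{(1-\eta_l^2)^2}\prod_{j\ne l}\frac{2}{|\eta_l-\eta_j|}.$$

Note that $\mu(\zeta)\ge(1-|\zeta|)^2$ everywhere in the disc, and that $\mu(\zeta)=1-|\zeta|^2$ for imaginary $\zeta$.

Now take all $\zeta_k$ and $\eta_l$ in $[-a,a]$, with $0<a<1$, and use the contour $|\zeta|=R=1-1/n$. On this contour

$$\frac1{|B|}\le\left(1+\frac{1+a}{n(R-a)}\right)^n,$$

which is bounded in $n$. For $n$ large enough that $R>\max(r,a)$ by a fixed margin, Eqs. (15) and (19) give

$$|E|\le C(r,a,d)\;n^{2d+2}\left(\frac{r^2+a^2}{1+r^2a^2}\right)^{n/2}\max_{[-a,a]}f . \tag{20}$$

The ratio in parentheses is smaller than one. Samples from an arbitrarily short piece of the bisector therefore determine the interference with exponential accuracy. The constant, which we have not optimised, is the same for all cuts and parton densities.

### D. Validity range of the approach with inexact inputs

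The weights $w_k$ are not positive, so errors in the samples are amplified. Let $\Phi_*$ be the supremum of $\Phi$ on the bisector, assumed finite, and suppose that each sample has an error of at most $\delta\,\Phi_*$. Define

$$\theta=1-\frac{2\alpha}{\pi},\qquad\Lambda=\ln\frac1\delta .$$

We show that, for small $\delta$, Eq. (15) with $O(\Lambda\ln\Lambda)$ nodes achieves

$$\text{error in }\Phi_{12}\;\le\;C(\alpha,d)\,\Lambda^{d+1}\,\delta^{\theta}\,\Phi_* . \tag{21}$$

We then show that no method can guarantee an error below $\frac14\delta^\theta\Phi_*$, even when given the entire mass–width plane.

**Upper bound.** Put $\zeta=\tanh(\tau/2)$. This maps the strip $|{\rm Im}\,\tau|<\pi/2$ onto the disc and sends $i\alpha$ to $ir$. Choose equally spaced nodes, as in sinc approximation [12]:

$$\tau_k=k\ell,\qquad \ell=\frac{\pi^2}{2\Lambda},\qquad |k|\le J=\left\lceil\frac{\ln\Lambda}{\ell}\right\rceil .$$

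Then $B=\prod_k\tanh\frac{\tau-\tau_k}2$. For $0\le\beta\le\pi/2$, define

$$\phi_\beta(u)=-\ln\left|\tanh\frac{u+i\beta}{2}\right|={\rm artanh}\frac{\cos\beta}{\cosh u}.$$

This function is even, decreases with $|u|$ and satisfies $\phi_\beta\le\phi_0$. Its integral over $\mathbb R$ is $\pi(\pi/2-\beta)$, since the integral vanishes at $\beta=\pi/2$ and has $\beta$-derivative $-\pi$. Its level sets are intervals, so counting lattice points in them gives

$$\left|\sum_{k\in\mathbb Z}\phi_\beta(u-k\ell)-\Lambda\left(1-\frac{2\beta}\pi\right)\right|\le\phi_\beta(0)=\ln\cot\frac\beta2 . \tag{22}$$

We need three estimates.

1. *The factor $B(ir)$.* From $\phi_0(u)=2\,{\rm artanh}\,e^{-u}$ for $u>0$, we have $\int_T^\infty\phi_0\le\frac{\pi^2}4e^{-T}$. At $u=0$, the terms with $|k|>J$ in Eq. (22) therefore sum to at most $\Lambda e^{-J\ell}\le1$. Hence $|B(ir)|\le(e/r)\,\delta^\theta$.

2. *The input errors.* Comparing a sum with an integral,
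$$(1-\zeta_k^2)\,|B'(\zeta_k)|\ge\exp\Big[-2\sum_{j\ge1}\phi_0(j\ell)\Big]\ge e^{-\Lambda}=\delta .$$
Also $|ir-\zeta_k|\ge r$ and $\sum_k(1-\zeta_k^2)\le1+4/\ell$. The propagated error thus obeys
$$\delta\,\Phi_*\sum_k|w_k|\le\frac{1+4/\ell}{r}\,|B(ir)|\,\Phi_* .$$

3. *The remainder.* Take as contour the image of $|{\rm Im}\,\tau|=\beta$, with $\beta=\pi/2-1/\Lambda$. It bounds a convex lens, has length at most $2\pi$, and stays at least $\tan(\beta/2)-r$ away from $ir$. On it, Eq. (22) gives $1/|B|\le e^{2/\pi}\cot(\beta/2)$.

   The derivation of Eq. (19) is unchanged by a real shift of $\tau$, which moves any point of the lens onto the imaginary axis. Therefore $|f|\le C_\eta\Phi_*/(\cos\beta)^{d+1}$ throughout the lens. In particular, its corners at $\pm1$ do not contribute, and $|E|\le C(\alpha,d)\,\Lambda^{d+1}|B(ir)|\,\Phi_*$.

Together these estimates prove Eq. (21).

The weights sum to one, so Eq. (21) also gives a proven range of validity for the ansatz of Ref. [1]. If $\Phi$ is within $\delta\,\Phi_*$ of a constant on the bisector and at the two poles, then $\Phi_{11}$, $\Phi_{22}$ and $\Phi_{12}$ all equal that constant up to the right-hand side of Eq. (21).

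**Lower bound.** We use the narrow-width limit, Eq. (9). There $\Phi$ is the integral of $\epsilon$ against two copies of

$$\frac{y\,ds}{\pi(s-z)(s-\bar z')}=\frac{i}{2\pi}\,d\ln\frac{s-z}{s-\bar z'} .$$

This form is invariant when the same real Möbius map of positive determinant acts on $s$, $z$ and $z'$. Such a map brings the poles to $\pm\sin\alpha-i\cos\alpha$, for which $y_{12}=e^{i\alpha}$.

In these variables, consider the two efficiencies

$$\epsilon_\pm=\frac12\left[1\pm\cos\left(\omega\ln\frac{|s_1-s_2|}{2}\right)\right]\in[0,1],\qquad \cosh\frac{\pi\omega}{2}=\frac1\delta .$$

The difference $s_1-s_2$ is a Cauchy variable of half-width $2y$, and

$$\frac2\pi\int_0^\infty\frac{u^{i\omega}\,du}{1+u^2}=\frac1{\cosh(\pi\omega/2)} .$$

The two single-quark tables and their continuations are therefore

$$\Phi^\pm(x,y)=\tfrac12\left[1\pm\delta\cos(\omega\ln y)\right],\qquad \Phi^\pm_{12}=\tfrac12\left[1\pm\delta\cosh\omega\alpha\right]. \tag{23}$$

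For both tables $\frac12\le\Phi_*\le1$, and both lie within $\delta/2$ of the constant $\frac12$ for *every* mass and width. A method given this constant table cannot distinguish them. For one of the two, its error is at least

$$\tfrac12\,\delta\cosh\omega\alpha\;\ge\;\tfrac14\,\delta\,e^{\omega\alpha}\;\ge\;\tfrac14\,\delta^{\theta},$$

where we used $e^{\pi\omega/2}\ge1/\delta$.

The exponent $\theta$ is thus optimal among methods that must work for every selection. It also follows that no finite linear rule with universal weights can be exact, since such a rule would have an error proportional to $\delta$.

For equal widths, a mass splitting of $\Gamma/2$ gives $\theta\simeq0.70$, and a splitting of $\Gamma$ gives $\theta=1/2$. The exponent becomes small only for well-separated poles, where the factor $\gamma_1\gamma_2/|y_{12}|^2=\cos^2\alpha$ suppresses the interference term itself. These are worst-case statements, and a particular smooth selection may be better behaved.

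## IV. Conclusions

At leading order, the pair-production signal of any number of interfering heavy quarks is determined by the cross sections of a single quark as functions of its mass and width. Equation (6) gives the relation exactly, with width mixing, off-shell diagrams and arbitrary selections included. The narrow-width ansatz of Ref. [1] is the special case of a constant table $\Phi$, and Eq. (10) gives its leading corrections. For quarks with proportional couplings, the departure from an incoherent sum is controlled entirely by the Laplacian of the table.

Equation (15) implements the result with ordinary single-quark samples and universal weights. Its error decreases exponentially with the number of samples, and its sensitivity to inexact inputs is optimal up to logarithms. All results here are analytical. We have not tested how many samples a realistic search needs, and the extension to virtual QCD corrections remains open.
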